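\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\dH}{\,d\mathcal H^{d-1}}

\begin{document}

\title[]{Rigidity for measurable sets by a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucur and Fragal\`a proved that a nondegenerate set $\Om\subset\R^d$, $d\ge2$, of finite measure is a finite union of equal balls if all balls of a fixed radius centred on its essential boundary cut the same volume from it. We give a short and elementary proof of this theorem in its full generality. Instead of moving planes in every direction, we reflect about one hyperplane, found by maximizing the distance from a fixed point to the bisector of two boundary points. Maximality alone forces an open contact set to be a hemisphere.
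\end{abstract}

\maketitle

\section{Introduction}\label{sec:main}

Fix $d\ge 2$ and $r>0$. This paper is concerned with the measurable sets $\Om\subset\R^d$ for which there is a constant $c>0$ with
\begin{equation}\label{f:crit}
|\Om\cap B_r(x)|=c\qquad\forall x\in\partial^*\Om\,.
\end{equation}
Here $|\cdot|$ is Lebesgue measure, balls are open, and the essential boundary $\partial^*\Om$ consists of the points where neither $\Om$ nor its complement has density zero. Following Bucur and Fragal\`a \cite{BF}, we call such sets {\it $r$-critical}. Our purpose is to give a simple proof of their rigidity theorem.

\bigskip
{\bf A brief account of earlier work.} Condition \eqref{f:crit} says that a nonlocal mean curvature of $\Om$ is constant, so the model result is Alexandrov's characterization of spheres \cite{ale}. His method of moving planes was adapted to the fractional mean curvature in \cite{CFSW, CFMN}. Sets of finite measure satisfying a condition like \eqref{f:crit} for all radii at once were classified by Magnanini and Marini \cite{MM}.

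The case of one radius and no regularity was settled in \cite{BF}, by means of a version of the moving planes method for measurable sets. The same authors carried this method over to more general kernels in \cite{BF2}. Further proofs, for various classes of kernels, are due to Biswas, Foss and Radu \cite{BFR} and to Cygan and Grzywny \cite{CG}. They also move planes in every direction, and they require a boundary of class at least $C^1$.

\bigskip
{\bf The result.} As in \cite{BF}, a measurable set $\Om$ is said to be {\it not $r$-degenerate} if
\begin{equation}\label{f:nondeg}
\inf_{x,y\in\partial^*\Om,\ x\ne y}\frac{\big|\Om\cap(B_r(x)\Delta B_r(y))\big|}{\|x-y\|}>0\,.
\end{equation}
Some hypothesis of this kind is needed, since every set of positive measure and diameter less than $r$ satisfies \eqref{f:crit}.

\begin{theorem}[Bucur--Fragal\`a]\label{t:main}
Let $\Om\subset\R^d$ be a measurable set of finite measure satisfying \eqref{f:crit} and \eqref{f:nondeg}. Then, up to a negligible set, $\Om$ is the union of finitely many balls with a common radius $R>r/2$, any two of which are at distance at least $r$.
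\end{theorem}

\medskip
{\bf About the proof of Theorem \ref{t:main}.} We maximize, over pairs of distinct boundary points, the quantity
$$\frac{\|x\|^2-\|y\|^2}{2\|x-y\|}\,,$$
which is the signed distance from the origin to the perpendicular bisector of $x$ and $y$. This selects a hyperplane $H$, and the part of $\Om$ beyond $H$ reflects into $\Om$. The two hypotheses imply that the reflected boundary touches the original one along a nonempty open set.

The main point is that $H$ is optimal with respect to {\it tilting}, and not only to translation. If $z$ is the point of $H$ nearest to the origin, this optimality says that $\|\cdot-z\|^2$ has zero derivative along the contact set; see \eqref{f:key}. The contact set is therefore a hemisphere centred at $z$, and a single reflection exhibits a ball of $\Om$.

This observation replaces the longest part of \cite{BF}. There a reflection only gives some Steiner symmetric components. One then has to study their mutual interaction, prove that an isolated one inherits both hypotheses, rule out the non-isolated ones by an induction over subspaces, and appeal to the convergence of iterated symmetrizations. None of this is needed here. Nor is there any motion to start or to continue, and the volume estimates near the hyperplane give way to one application of Fatou's lemma.

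Several ingredients come from earlier work. The propagation of contact in Step 3 is the argument of \cite[Claim 3a]{BF}, and the removal of one ball at a time is also taken from \cite{BF}. Step 2 is the counterpart of \cite[Claim 2b]{BF}, with a different proof. Reflections about all the hyperplanes that miss a given ball were used by Chow and Gulliver \cite{ChG} and by Feldman and Kim \cite{FK} to control evolving hypersurfaces. Exploiting first order conditions at the maximum of a two-point function is a well-established technique, see \cite{And, Bre}. We are not aware of a previous use of it to identify the sphere from one Alexandrov reflection. The proof below relies on no result from these papers.

\section{Preliminaries}

In this section we fix a convenient notion of boundary and record a slicing formula.

\subsection{About the boundary of a measurable set}
Given a measurable set $\Om$, put
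$$
\begin{aligned}
U&:=\{x\ :\ |B_\rho(x)\sm\Om|=0\ \text{ for some }\rho>0\}\,,\\
K&:=\{x\ :\ |B_\rho(x)\cap\Om|>0\ \text{ for all }\rho>0\}\,,\qquad \Gamma:=K\sm U\,.
\end{aligned}
$$
The set $U$ is open, $K$ and $\Gamma$ are closed, $U\subset K$, and $|U\sm\Om|=|\Om\sm K|=0$. After changing $\Om$ by a negligible set, we always assume that it is Borel and that $U\subset\Om\subset K$. Since $\R^d\sm\Gamma$ is the disjoint union of the open sets $U$ and $\R^d\sm K$,
\begin{equation}\label{f:conn}
\text{a connected set which meets both $K$ and $\R^d\sm K$ meets $\Gamma$.}
\end{equation}
The next fact is standard, and we include its proof for completeness.

\begin{lemma}\label{l:closure}
We have $\Gamma=\overline{\partial^*\Om}$.
\end{lemma}

\begin{proof}
Clearly $\partial^*\Om\subset\Gamma$. Conversely, let $B$ be a ball centred on $\Gamma$, so that $0<|\Om\cap B|<|B|$. Slide a small ball from a point of $B$ where $\Om$ has density $1$ to one where it has density $0$. By continuity we find an arbitrarily small ball $B'$ with $\overline{B'}\subset B$ and $|\Om\cap B'|=\frac12|B'|$. Iterating, we get nested balls with radii $\rho_n\to0$, each half filled by $\Om$, with a common point $x\in B$. As $B_{2\rho_n}(x)$ contains the $n$-th ball, both $\Om$ and its complement have upper density at least $2^{-d-1}$ at $x$. Thus $x\in B\cap\partial^*\Om$.
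\end{proof}

\subsection{About the difference of two balls}
The following is an integrated form of the usual formula for the gradient of $x\mapsto|\Om\cap B_r(x)|$. We write $S:=\partial B_r(0)$ and $a_\pm:=\max\{\pm a,0\}$.

\begin{lemma}\label{l:slice}
For $x\ne y$, set $\nu:=\frac{x-y}{\|x-y\|}$ and $f(w):=\int_0^1\chi_\Om\big(y+t(x-y)+w\big)\,dt$. Then
$$
\begin{aligned}
|\Om\cap B_r(x)|-|\Om\cap B_r(y)|&=\frac{\|x-y\|}{r}\int_S f(w)\,(w\cdot\nu)\dH\,,\\
\big|\Om\cap(B_r(x)\sm B_r(y))\big|&\le\frac{\|x-y\|}{r}\int_S f(w)\,(w\cdot\nu)_+\dH\,.
\end{aligned}
$$
\end{lemma}

\begin{proof}
A line parallel to $\nu$ which meets the two balls does so in segments $(y+w^-,y+w^+)$ and $(x+w^-,x+w^+)$, where $w^\pm\in S$ and $\pm w^\pm\cdot\nu>0$. Almost everywhere on this line,
$$\chi_{B_r(x)}-\chi_{B_r(y)}=\chi_{[y,x]+w^+}-\chi_{[y,x]+w^-}\,,\quad\text{ and hence }\quad\chi_{B_r(x)\sm B_r(y)}\le\chi_{[y,x]+w^+}\,.$$
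Multiply by $\chi_\Om$ and apply Fubini's theorem, recalling that the projection of $S$ onto $\nu^\perp$ has Jacobian $|w\cdot\nu|/r$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{sec:proof}

{\bf Outline of the proof.} We may assume that $|\Om|>0$. By Lemma \ref{l:closure} and continuity, \eqref{f:crit} and \eqref{f:nondeg} hold with $\Gamma$ in place of $\partial^*\Om$. Hence there is $\kappa>0$ such that
\begin{equation}\label{f:hyp}
\big|\Om\cap(B_r(x)\sm B_r(y))\big|=\big|\Om\cap(B_r(y)\sm B_r(x))\big|\ge\kappa\|x-y\|\qquad\forall x,y\in\Gamma\,.
\end{equation}
In particular ${\rm diam}\,\Gamma\le|\Om|/\kappa$. The exterior of a ball containing $\Gamma$ is connected, and it is not contained in $U$ because $|\Om|<\infty$. By \eqref{f:conn} it misses $K$, so $K$ is compact. Two points of $K$ at maximal distance are distinct and belong to $\Gamma$. We can therefore define
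\begin{equation}\label{f:M}
M:=\sup_{x,y\in\Gamma,\ x\ne y}\frac{\|x\|^2-\|y\|^2}{2\|x-y\|}=\sup_{x,y\in\Gamma,\ x\ne y}\ \frac{x+y}{2}\cdot\frac{x-y}{\|x-y\|}\ \in[0,+\infty)\,.
\end{equation}
Choose a maximizing sequence of pairs $x_n,y_n$ such that
$$x_n\to\bar x\,,\qquad y_n\to\bar y\,,\qquad \nu_n:=\frac{x_n-y_n}{\|x_n-y_n\|}\to e\,.$$
Let $\sigma$ be the reflection about the hyperplane $H:=\{x: x\cdot e=M\}$. The midpoint of $\bar x$ and $\bar y$ lies on $H$, and $\bar x-\bar y=\|\bar x-\bar y\|\,e$. Thus $\bar y=\sigma\bar x$.

From now on we use orthonormal coordinates $x=(x',x_d)\in\R^{d-1}\times\R$ {\it with origin at the point $Me$} and with $e$ as the upward vertical direction. Then $H=\{x_d=0\}$, $\sigma x=(x',-x_d)$ and $\bar x_d\ge0$. In these coordinates \eqref{f:M} gives $\|x+Me\|^2-\|y+Me\|^2\le2M\|x-y\|$, that is,
\begin{equation}\label{f:two}
\|x\|^2-\|y\|^2\le 2M\big(\|x-y\|-(x_d-y_d)\big)\qquad\forall x,y\in\Gamma\,.
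\end{equation}
We write $H^+:=\{x_d>0\}$ and $B_\rho:=B_\rho(0)$.

\smallskip
$\bullet$ The {\it contact set} is $C:=\{p\in\Gamma\cap H^+ : \sigma p\in\Gamma\}$. Its projection is $D:=\{p' : p\in C\}$.

\smallskip
$\bullet$ The {\it lune} of a point $p\in C$ is the open set $L(p):=\{x : \|x-p\|<r<\|x-\sigma p\|\}$.

\smallskip
The proof consists of four steps.

\medskip
{\bf Step 1 (inclusion).} Each vertical line meets $\Gamma\cap H^+$ at most once, and
\begin{equation}\label{f:incl}
\forall x\in K\cap H^+:\qquad(\sigma x,x)\subset U\,,\quad\text{ and }\quad\sigma x\in U\ \text{ unless }x\in C\,,
\end{equation}
where $(\sigma x,x)$ is the open segment. In particular,
\begin{equation}\label{f:above}
p+te\notin K\qquad\forall p\in C\,,\ \forall t>0\,.
\end{equation}

\medskip
{\bf Step 2 (existence of contact).} The set $C$ is not empty.

\medskip
{\bf Step 3 (propagation of contact).} For every $p\in C$,
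\begin{equation}\label{f:lune}
\chi_\Om=\chi_{\sigma\Om}\ \text{ a.e.\ in }L(p)\,,\qquad\emptyset\ne\Gamma\cap L(p)\subset C\,.
\end{equation}
Moreover, $D$ is open in $\R^{d-1}$.

\medskip
{\bf Step 4 (conclusion).} The set $C$ is the upper hemisphere of a ball $B_R$ with $R>r/2$, and $\Om\cap B_{R+r}=B_R$ up to a negligible set. The theorem follows by removing this ball and repeating the argument.

\subsection{Proof of Step 1}
If $x,y\in\Gamma$ lie on the same vertical line and $x_d>y_d$, the right hand side of \eqref{f:two} vanishes, so that $x_d+y_d\le0$. Hence a vertical line meets $\Gamma\cap H^+$ at most once, and $|\Gamma\cap H^+|=0$ by Fubini's theorem. It also follows that
\begin{equation}\label{f:free}
(\sigma p,p)\cap\Gamma=\emptyset\qquad\forall p\in\Gamma\cap H^+\,.
\end{equation}

Let first $x\in U\cap H^+$. Since $K$ is bounded, \eqref{f:conn} gives a point $p\in\Gamma$ vertically above $x$. The segment $(\sigma p,p)$ contains $x$ and misses $\Gamma$, so it lies in $U$. Thus $[\sigma x,x]\subset U$.

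Let now $x\in\Gamma\cap H^+$. Every neighbourhood of $x$ meets $\Om\subset U\cup\Gamma$ in positive measure, while $|\Gamma\cap H^+|=0$. Hence $x$ is a limit of points of $U\cap H^+$, and the previous case yields $[\sigma x,x]\subset K=U\cup\Gamma$. Together with \eqref{f:free} and the definition of $C$, this proves \eqref{f:incl}.

Finally, if $p\in C$ and $p+te\in K$ for some $t>0$, then \eqref{f:incl} would give $p\in U$. This proves \eqref{f:above}.

\subsection{Proof of Step 2}
Suppose that $C=\emptyset$. Since $\bar x$ and $\sigma\bar x=\bar y$ belong to $\Gamma$, we must have $\bar x_d=0$. So $x_n$ and $y_n$ converge to the same point $q\in\Gamma\cap H$. Let $f_n:S\to[0,1]$ be the function associated with $x_n,y_n$ in Lemma \ref{l:slice}. By that lemma and \eqref{f:hyp},
$$a_n:=\int_S f_n(w)\,(w\cdot\nu_n)_-\dH=\int_S f_n(w)\,(w\cdot\nu_n)_+\dH\ge\kappa r\,.$$
For fixed $w\in S$ and large $n$, we have $f_n(w)=1$ if $q+w\in U$, and $f_n(w)=0$ if $q+w\notin K$. As the integrands are uniformly bounded, Fatou's lemma gives
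$$\int_S\chi_U(q+w)\,(w_d)_-\dH\le\liminf_n a_n\le\limsup_n a_n\le\int_S\chi_K(q+w)\,(w_d)_+\dH\,.$$
Set $\Sigma:=\partial B_r(q)\cap H^+$. Since $a_n\ge\kappa r$, the set $\Sigma\cap K$ is not empty. Reflecting the first integral about $H$, we also get
$$\int_{\Sigma\cap\sigma U}x_d\dH\le\int_{\Sigma\cap K}x_d\dH\,.$$
On the other hand $\Sigma\cap K\subset\Sigma\cap\sigma U$, by \eqref{f:incl} and because $C=\emptyset$. The difference of these two sets is therefore $\mathcal H^{d-1}$-negligible. Being open in $\Sigma$, it is empty.

Thus $\Sigma\cap K=\Sigma\cap\sigma U$ is nonempty, closed and open in the connected set $\Sigma$, whence $\Sigma\subset K$. Applying \eqref{f:incl} to $x=q+re\in\Sigma$ we obtain $q\in U$, which contradicts $q\in\Gamma$.

\subsection{Proof of Step 3}
Let $p\in C$. With $h(x'):=\sqrt{r^2-\|x'-p'\|^2}$, we have
$$L(p)=\big\{x\ :\ \|x'-p'\|<r\,,\ \ |h(x')-p_d|<x_d<h(x')+p_d\big\}\,,$$
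so $L(p)$ is a connected subset of $H^+$. Applied to the pair $p,\sigma p$, condition \eqref{f:hyp} gives
$$|\Om\cap L(p)|=|\sigma\Om\cap L(p)|>0\,.$$
By \eqref{f:incl}, and since $|C|=0$, we have $\chi_\Om\le\chi_{\sigma\Om}$ a.e.\ in $H^+$. Hence $\chi_\Om=\chi_{\sigma\Om}$ a.e.\ in $L(p)$. As $L(p)$ is open, it follows that $\Gamma\cap L(p)=\sigma\Gamma\cap L(p)$, and so $\Gamma\cap L(p)\subset C$. Moreover $L(p)$ meets $K$, and it contains points vertically above $p$, which are outside $K$ by \eqref{f:above}. By \eqref{f:conn} there is a point $q\in\Gamma\cap L(p)$. This proves \eqref{f:lune}.

Now $q\in C$, and $p\in L(q)$ because $\|p-\sigma q\|=\|q-\sigma p\|$. Take $\e>0$ so small that the segment $[p-\e e,p+\e e]$ lies in $L(q)$. By Step 1, its lower endpoint is in $U$ and its upper endpoint is outside $K$. These three properties persist under small horizontal translations. By \eqref{f:conn}, each translated segment contains a point of $\Gamma\cap L(q)\subset C$. Hence $p'$ is interior to $D$.

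\subsection{Proof of Step 4}
We establish three claims.

\smallskip
$\bullet$ {\it Claim 4a. There is $R>r/2$ such that $C=\partial B_R\cap H^+$.}

\smallskip
$\bullet$ {\it Claim 4b. Up to a negligible set, $\Om\cap B_{R+r}=B_R$.}

\smallskip
$\bullet$ {\it Claim 4c. The set $\Om$ has the form stated in Theorem \ref{t:main}.}

\bigskip
{\it Proof of Claim 4a.} Given $p,q\in C$, we use \eqref{f:two} with $x=p$ and $y=\sigma q$. Since $\|\sigma q\|=\|q\|$, we get
\begin{equation}\label{f:key}
\|p\|^2-\|q\|^2\le2M\Big(\sqrt{\|p'-q'\|^2+(p_d+q_d)^2}-(p_d+q_d)\Big)\le M\,\frac{\|p'-q'\|^2}{p_d+q_d}\,.
\end{equation}
By the previous steps, $C$ is a graph over the nonempty open set $D$, so we may define $g:D\to(0,+\infty)$ by $g(p'):=\|p\|^2$. As $p$ and $q$ can be exchanged in \eqref{f:key},
$$|g(q')-g(p')|\le\frac{M}{p_d}\,\|q'-p'\|^2\,.$$
Thus $g$ has zero differential at every point of $D$, and is locally constant.

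Let $R>0$ be such that $R^2$ is a value of $g$. The set $\{g=R^2\}$ is a nonempty open subset of the disc $\{\xi\in\R^{d-1}:\|\xi\|<R\}$. It is also relatively closed, since it consists of those $\xi$ in the disc for which both points $(\xi,\pm\sqrt{R^2-\|\xi\|^2})$ belong to $\Gamma$. So it is the whole disc. In particular $R^2=g(0)$. Hence $g$ takes only one value, and $C=\partial B_R\cap H^+$.

By \eqref{f:lune} there are $p,q\in C$ with $q\in L(p)$, and then $r<\|q-\sigma p\|\le2R$.

\bigskip
{\it Proof of Claim 4b.} Claim 4a and \eqref{f:incl} give $B_R\subset U$. Consider the connected set
$$A:=\{x\in H^+\ :\ R<\|x\|<R+r\}\,.$$
We check that it is covered by lunes. For $x\in A$, the relatively open sets
$$\{p\in C:\|x-p\|<r\}\qquad\text{ and }\qquad\{p\in C:\|x-\sigma p\|>r\}$$
cover $C$, because $\|x-p\|<\|x-\sigma p\|$. The first contains $p_0:=Rx/\|x\|$. The second contains $-\sigma p_0$, because $\|x+p_0\|>2R>r$. Since $C$ is connected, they have a common point $p$, and $x\in L(p)$.

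From \eqref{f:lune} we deduce that $\chi_\Om=\chi_{\sigma\Om}$ a.e.\ in $A$, and that $\Gamma\cap A\subset C\cap A=\emptyset$. By \eqref{f:above}, the point $(R+\frac r2)e\in A$ is outside $K$, so $A\cap K=\emptyset$ by \eqref{f:conn}. Therefore $|\Om\cap A|=|\Om\cap\sigma A|=0$, as required.

\bigskip
{\it Proof of Claim 4c.} Let $\Om_1:=\Om\sm B_{R+r}$, so that $\Om=B_R\cup\Om_1$ up to a negligible set. If $x\in\partial^*\Om_1$, then $\|x\|\ge R+r$. Hence $\Om_1$ and $\Om$ agree a.e.\ in $B_r(x)$, and in particular $x\in\partial^*\Om$. It follows that $\Om_1$ satisfies \eqref{f:nondeg}, and also \eqref{f:crit} with the same constant $c$.

If $|\Om_1|>0$, we apply the whole argument to $\Om_1$, and so on. Each round removes a ball of radius larger than $r/2$, at distance at least $r$ from what remains. As $|\Om|<\infty$, after finitely many rounds only a negligible set is left.

It remains to compare the radii. By Claim 4b and \eqref{f:crit} at the point $Re$, the radius $R$ of each removed ball satisfies
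$$c=|B_R(-Re)\cap B_r(0)|=\big|\{x\ :\ \|x\|<r\,,\ \|x\|^2<-2Rx_d\}\big|\,.$$
Since $d\ge2$, the right hand side is a strictly increasing function of $R$. So all the radii are equal, and the proof of Theorem \ref{t:main} is complete. \qed

\end{document}
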